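\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}

\title{On consistent digital segments in $\Z^3$ with sublinear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistent system of digital segments joins every two lattice points by a grid path, in such a way that each piece of a segment is a segment and each segment can be prolonged. In the plane, there are such systems whose segments of length $N$ stay within distance $O(\log N)$ of their Euclidean counterparts. In dimension three, no bound better than the trivial $O(N)$ was known. We construct a consistent system in $\Z^3$ with error $O(N^{1-c})$ for an absolute constant $c>0$. More precisely, in every block of $m$ consecutive steps of a segment, the numbers of steps in the three coordinate directions are the Euclidean ones up to $O(m^{1-c})$. The main tool is an interpolation between two total orders on the integers that is compatible with passing to subsegments.
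\end{abstract}

\section{Introduction}

Rounding a Euclidean segment to the lattice gives a good picture of it, but destroys its incidence properties. Two rounded segments may meet, separate and meet again. A \emph{consistent system of digital segments} (CDS) is a choice of grid paths for which this never happens, and in which every segment can be prolonged. Its \emph{error} $E(N)$ is the largest Hausdorff distance between a digital segment of at most $N$ steps and the Euclidean segment with the same endpoints.

The planar case is well understood. After early work of Luby \cite{Luby}, Chun, Korman, N\"ollenburg and Tokuyama \cite{CKNT} studied segments issued from a single point. They obtained error $O(\log N)$ for such rays in every dimension, and showed that this is optimal in the plane. Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS} then built a full CDS in $\Z^2$ with error $O(\log N)$. They fix a total order on the diagonals $x_1+x_2=k$, and let a segment take its horizontal steps on those of its diagonals that come first in this order. Planar systems were characterized in \cite{CG}.

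Higher dimensions were left open in \cite{CPS}. Chiu and Korman \cite{CK} determined the total orders for which the natural extension of the planar construction is a CDS, and showed that all of them give linear error. A lower bound of order $(\log N)^{1/(d-1)}$ in $\Z^d$ is proved in \cite{CKST}. To our knowledge, it has remained open whether any CDS in a dimension $d\ge3$ has error $o(N)$. The difficulty lies between the octants. A segment in a horizontal plane belongs to two of them. One orders its steps by $x_1+x_2+x_3$ and the other by $x_1+x_2-x_3$, and the two must agree in every such plane. Shortest paths in lattice graphs with nearly Euclidean metric \cite{BI,PPS,PT} do not resolve the question, since they need not be prolongable.

Our approach resembles an idea of Cotsakis, Di Bernardino and Opitz \cite{CDO}. To estimate the length of a curve from a binary image, they count its edges of each direction in blocks of intermediate size, and take the Euclidean norm of these counts. The Euclidean geometry is thus carried by the block counts, while the arrangement of the edges inside a block does not matter. We design curves rather than measure them. We too control only the block counts, and spend the remaining freedom on consistency. Our orders are given by real keys which, up to a fixed periodic term, are constant on long blocks. Two keys at distance $m$ can then differ in far fewer than $m$ ways. This makes it possible to deform the order used by one octant into the order used by its neighbour (Proposition~\ref{prop:interp}).

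The outcome is a CDS in $\Z^3$ with error $O(N^{1-c})$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:haus}), which answers the question in dimension three. The exponent $c$ is very small, and we do not treat $d\ge4$. The selection of steps by a total order is taken from \cite{CPS}. The only result used without proof is the classical discrepancy bound \eqref{eq:golden}.

Section~\ref{sec:defs} defines the orders and the segments. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. We end with a discussion of what remains open.

\section{Definitions and Notation}\label{sec:defs}

A \emph{grid path} is a finite sequence of lattice points in which consecutive points are at distance one. We use the axioms of \cite{CKNT,CPS,CK}.

\begin{definition}
A CDS in $\Z^d$ is a family $(R(p,q))_{p,q\in\Z^d}$ such that, for all $p$ and $q$:
\begin{itemize}
\item[(S1)] $R(p,q)$ is a grid path from $p$ to $q$;
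\item[(S2)] $R(q,p)$ is $R(p,q)$ reversed;
\item[(S3)] if $x\in R(p,q)$, then $R(p,x)\subseteq R(p,q)$;
\item[(S4)] there is $x\notin R(p,q)$ with $R(p,q)\subset R(p,x)$;
\item[(S5)] if $p_i=q_i$, then $x_i=p_i$ for all $x\in R(p,q)$.
\end{itemize}
\end{definition}

A \emph{lower set} of a finite totally ordered set consists of its first few elements, possibly none or all. It is determined by its size. It restricts to a lower set of any subset, and extends to a lower set of any superset. An order \emph{refines} a real function $f$ if $x\prec y$ implies $f(x)\le f(y)$. In that case every lower set lies between $\{f<\lambda\}$ and $\{f\le\lambda\}$ for some $\lambda$.

We write $\{x\}$ for the fractional part of $x$, and put $\varphi=(1+\sqrt5)/2$ and $c=2^{-49}$. Since $\varphi$ has bounded partial quotients, \cite[Chapter~2, Theorem~3.4]{KN} gives
\begin{equation}\label{eq:golden}
\#\big\{0\le s<R:\{x+s\varphi\}\in I\big\}=R|I|+O(\log R),
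\end{equation}
uniformly in $R\ge2$, in real $x$ and in intervals $I\subseteq[0,1)$.

\subsection{Four orders on the integers}

Each of our four keys is the sum of a periodic integer part and a slowly varying fractional part.

For the integer parts, put $M_0=10^4$, $M_1=100$, $M_2=M_3=0$, $\Pi_2=\Pi_3=1$ and $T_2=T_3=0$. For $j=1$ and then $j=0$, let $\Pi_j=2M_j\Pi_{j+1}+1$, and let $T_j$ be the $\Pi_j$-periodic function with
\[
T_j(k)=\big\lfloor \min(k,\Pi_j-1-k)/\Pi_{j+1}\big\rfloor,\qquad 0\le k<\Pi_j .
\]
It vanishes at $0$ and changes by at most one at each step. In each period it takes the value $M_j$ once, and each smaller value $2\Pi_{j+1}$ times.

For the fractional parts, let $G$ be a large multiple of $2\Pi_0\Pi_1$, to be fixed in Lemma~\ref{lem:clock}. Put
\[
L_i=G^{8^i},\qquad (h_0,h_1,h_2,h_3)=(1,6,11,11).
\]
For $i\ge12$ with $i\equiv j\pmod 4$, let $R_i=L_{i-h_j}$. Let $z_i$ be the $2R_i$-periodic sequence whose period, starting at index $0$, is $0,1,\dots,R_i-1,R_i-1,\dots,1,0$. The \emph{wave} of index $i$ is
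\[
\omega_i(k)=z_i\big(\lfloor k/L_i+1/2\rfloor\big).
\]

\begin{definition}
For $j\in\{0,1,2,3\}$, the \emph{key} $\kappa_j:\Z\to[0,M_j+1)$ is
\[
\kappa_j=T_j+\theta_j,\qquad \theta_j=\{\varphi S_j\},\qquad S_j=\sum_{i\ge12,\ i\equiv j\ (\mathrm{mod}\ 4)}\omega_i .
\]
The \emph{order of} $\kappa_j$ sorts the integers by increasing key, and those with equal keys from left to right.
\end{definition}

The sum is finite at each $k$, because $\omega_i(k)=0$ for $|k|<L_i/2$. Two properties of the waves will be used repeatedly.
\begin{itemize}
\item[(W1)] We have $|\omega_i(k)-\omega_i(k-1)|\le1$, and this difference vanishes unless $k$ is an odd multiple of $L_i/2$. In particular, two waves never move at the same place.
\item[(W2)] For $r\ge12$, the number $Q_r=2L_{r-1}^2$ is a period of every $T_j$ and of every wave of index less than $r$. The waves of index greater than $r$ are constant between consecutive multiples of $L_{r+1}/2$.
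\end{itemize}

\subsection{Tracks}

A \emph{triple} $(\gamma,b,a)$ consists of functions
\[
\gamma=\kappa_j,\qquad b=\kappa_{j'},\qquad a(u)=\pm\kappa_{j''}(\pm u+u_0),
\]
where $j\in\{0,1\}$, $j'\in\{2,3\}$, $j''>j$, $j''\ne j'$ and $u_0\in\Z$. It comes with a total order $\prec_a$ on $\Z$ that refines $a$.

\begin{definition}
Consider a sequence of \emph{sites} $(k,u_k)\in\Z^2$, $k_0\le k\le k_1$, with $u_k-u_{k-1}\in\{0,1\}$. The integers $k_0<k\le k_1$ are its \emph{gates}. Gate $k$ is \emph{closed} if $u_k=u_{k-1}$, and \emph{open} otherwise. The sequence is a \emph{track} if its closed gates form a lower set of its gates for the order of $\gamma$.
\end{definition}

Any run of consecutive sites of a track is a track, which we call a subtrack.

\begin{definition}\label{def:interp}
An \emph{interpolation} for a triple assigns a total order to the sites of each track, so that:
\begin{itemize}
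\item[(I1)] the order of a subtrack is the restriction of the order of the track;
\item[(I2)] if all gates are open, the sites are ordered by applying $\prec_a$ to $u_k$;
\item[(I3)] if all gates are closed, the sites are ordered by applying the order of $b$ to $k$.
\end{itemize}
It is \emph{balanced} if there is a constant $K$ with the following property. For every track and every lower set $A$ of its sites, there is a number $f$ such that any $n$ consecutive sites contain $fn$ elements of $A$, up to an error of at most $Kn^{1-c}$.
\end{definition}

\subsection{Octants and flags}

The six \emph{directions} $\pm e_i$ are ranked by $\rho(\pm e_i)=\pm i$. An \emph{octant} $\sigma\in\{\pm1\}^3$ has the three directions $\sigma_ie_i$. In order of increasing rank, we call them $v_-$, $v_0$ and $v_+$, and $v_0$ is the \emph{middle} direction. A step starting at $x$ has \emph{level} $\sigma\cdot x$ in $\sigma$, and \emph{index} $\lfloor\sigma\cdot x/2\rfloor$. It is even or odd according to the parity of its level, which does not depend on $\sigma$.

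Each octant has an \emph{even order} on the even levels and an \emph{odd order} on the odd levels. For the four octants in Table~\ref{tab}, these are the orders of the keys $\gamma$ and $b$, applied to the index. A step of level $n$ in $\sigma$ becomes, when reversed, a step of level $-n-1$ in $-\sigma$. We define the orders of the four opposite octants by transport under this map, which exchanges the parities.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cc|cc}
$\sigma$ & $v_-$ & $v_0$ & $v_+$ & $\gamma$ (even) & $b$ (odd) & owner of $(v_0,v_+)$ & key of $a$\\ \hline
$(+,+,+)$ & $e_1$ & $e_2$ & $e_3$ & $\kappa_0$ & $\kappa_2$ & $(-,+,+)$ & $\kappa_1$\\
$(-,-,+)$ & $-e_2$ & $-e_1$ & $e_3$ & $\kappa_0$ & $\kappa_2$ & $(-,+,+)$ & $\kappa_1$\\
$(+,-,-)$ & $-e_3$ & $-e_2$ & $e_1$ & $\kappa_1$ & $\kappa_2$ & $(+,-,+)$ & $\kappa_3$\\
$(+,-,+)$ & $-e_2$ & $e_1$ & $e_3$ & $\kappa_1$ & $\kappa_3$ & $(+,+,+)$ & $\kappa_2$
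\end{tabular}
\caption{One octant from each opposite pair. The last two columns are explained below.}\label{tab}
\end{table}

A \emph{flag} is an ordered pair $(v,w)$ of perpendicular directions. It belongs to two octants. Of the two flags of $\sigma$ that begin with $\sigma_ie_i$, we say that $\sigma$ \emph{owns} the one ending in $\sigma_{i-1}e_{i-1}$ if $\sigma_{i-1}\sigma_{i+1}=1$, and the other one otherwise. Subscripts are read modulo $3$. Every flag then has exactly one owner, and opposite flags have opposite owners.

For the flag $(v,w)$, the even steps are called \emph{fixed} if $\rho(v)<\rho(w)$, and otherwise the odd steps are. Steps of the other parity are \emph{free}. The order $\prec_{v,w}$ compares free steps by their levels in the owner of the flag. It is the owner's order for that parity, reversed when $w$ is the owner's middle direction.

\begin{definition}
A path \emph{obeys} $(v,w)$ if its fixed steps have direction $v$, its free steps have direction $v$ or $w$, and those of direction $w$ form a lower set of the free steps for $\prec_{v,w}$.
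\end{definition}

By construction, a path obeys $(v,w)$ if and only if its reversal obeys $(-v,-w)$.

Each octant $\sigma$ in Table~\ref{tab} owns $(v_0,v_-)$. The owner $\sigma'$ of $(v_0,v_+)$ is therefore obtained by reversing $v_-$. We let $\prec_a$ be $\prec_{v_0,v_+}$, read as an order on the index $u$ of odd steps in $\sigma'$. It refines a function $a(u)=\pm\kappa_{j''}(\pm u+u_0)$, whose key is given in the last column. For instance, the odd order of $(-,+,+)$ comes from the even order of $(+,-,-)$, whose key is $\kappa_1$. Each row of the table thus defines a triple.

\subsection{Definition of the segments}

Fix an interpolation for each of these four triples.

\begin{definition}\label{def:adm}
Let $\sigma$ be an octant in Table~\ref{tab}. A path whose steps are directions of $\sigma$ is \emph{admissible} in $\sigma$ if it is of one of the following three types.

\emph{Type $v$, for $v=v_-$ or $v=v_+$.} Let $(v,w)$ be the flag at $v$ that $\sigma$ owns, and let $(v,w')$ be the other one. They have the same fixed parity. We require that:
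\begin{itemize}
\item all fixed steps have direction $v$;
\item the steps of direction $w$ form a lower set of the free steps for $\prec_{v,w}$;
\item the steps of direction $w'$ form a lower set of the remaining free steps for $\prec_{v,w'}$.
\end{itemize}

\emph{Type $v_0$.} To an odd step, attach the site $(k,u)$ formed by its indices in $\sigma$ and $\sigma'$. We require that:
\begin{itemize}
\item each even step has direction $v_-$ or $v_0$, and those of direction $v_-$ form a lower set for the even order;
\item each odd step has direction $v_+$ or $v_0$, and those of direction $v_+$ form a lower set for the order that the interpolation gives to their sites.
\end{itemize}

A path is admissible in $-\sigma$ if its reversal is admissible in $\sigma$.
\end{definition}

\begin{remark}\label{rem:levels}
The definition makes sense for the following reasons. In type $v=v_\pm$, levels in the owner of $(v,w')$ go down by one along $w$, and up by one along $v$ and $w'$. The remaining free steps therefore have consecutive indices in that octant. These indices depend only on the starting point and on the steps of direction $w$.

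In type $v_0$, the even step of index $k$ lies between the odd steps of indices $k-1$ and $k$. We have $u_k-u_{k-1}=0$ if it has direction $v_-$, and $u_k-u_{k-1}=1$ if it has direction $v_0$. So the sites form a track, which depends only on the starting point and on the even steps.
\end{remark}

\section{Main Results}\label{sec:main}

\subsection{Consistency and interpolation}

The first proposition is combinatorial and does not use the particular form of the keys.

\begin{proposition}\label{prop:cds}
For any choice of the four interpolations, and any $p,q\in\Z^3$, there is exactly one admissible path $R(p,q)$ from $p$ to $q$. These paths form a CDS.
\end{proposition}

The second proposition is what makes the segments straight.

\begin{proposition}\label{prop:interp}
If $G$ is large enough, every triple has a balanced interpolation.
\end{proposition}

\subsection{Block counts and the error}

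\begin{theorem}\label{thm:main}
There are a CDS in $\Z^3$ and a constant $K$ with the following property. If $R(p,q)$ has $N\ge1$ steps, and a block of $m$ consecutive steps of it leads from $x$ to $y$, then
\[
\Big\|(y-x)-\frac mN(q-p)\Big\|_2\le K\,m^{1-c}.
\]
\end{theorem}

Taking $x=p$ gives the announced bound on the Hausdorff distance.

\begin{corollary}\label{cor:haus}
This CDS has error $E(N)\le KN^{1-c}+1$.
\end{corollary}

The theorem also shows that the block statistic of \cite{CDO}, with blocks taken along the path, recovers the Euclidean length of these segments.

\begin{corollary}\label{cor:length}
For $1\le m\le N$, cut $R(p,q)$ into blocks of $m$ steps, the last possibly shorter. Let $\widehat P$ be the sum, over the blocks, of the Euclidean norm of the vector of step counts. Then
\[
0\le \widehat P-\|q-p\|_2\le 2KNm^{-c}.
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

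The implied constants in Lemmas~\ref{lem:avg} and~\ref{lem:clock} are independent of $G$. Elsewhere they may depend on $G$.

\begin{lemma}\label{lem:avg}
Let $r\ge12$ with $r\equiv j\pmod4$. Consider an arithmetic progression of $n$ integers whose difference $\Delta$ is a multiple of $Q_r$, with $0<|\Delta|\le Q_r^2$. Then $T_j$ is constant on it. For every interval $I\subseteq[0,1)$, the number of its terms with $\theta_j\in I$ is
\[
n|I|+O\big(nR_r^{-1/2}+L_r^2\big).
\]
\end{lemma}

\begin{proof}
Write $R=R_r$ and $L=L_r$. Then $R\le L^{1/8}$, $Q_r^2=4L^{1/2}$ and $L_{r+1}=L^8$. By (W2), $T_j$ and the waves of index less than $r$ are constant on the progression. Cut it at the multiples of $L_{r+1}/2$. This gives $O(1+nQ_r^2/L^8)$ pieces, and on each of them $\theta_j=\{x+\varphi\omega_r\}$ for a constant $x$.

Apart from $O(RL)$ terms, each piece consists of full periods of $\omega_r$. In a full period, each value in $\{0,\dots,R-1\}$ is taken by $2L/|\Delta|+O(1)$ terms. By \eqref{eq:golden}, the proportion of these terms with $\theta_j\in I$ is
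\[
|I|+O\big(R^{-1}\log R+|\Delta|/L\big)=|I|+O(R^{-1/2}).
\]
The number of terms left over is $O(RL+nQ_r^2RL^{-7})=O(L^2+nR^{-1/2})$.
\end{proof}

Given $j$ and $n\ge L_{16}$, let $r(j,n)$ be the largest $r\equiv j\pmod 4$ with $L_{r+1}\le n$. For this $r$ we have $r\ge12$ and $R_r\ge L_{r-11}=L_{r+5}^{8^{-16}}>n^{2c}$. Hence
\begin{equation}\label{eq:err}
nR_r^{-1/2}+Q_r^2L_r^2\,(1+n/L_{r+1})=O(n^{1-c}).
\end{equation}
In estimates with error $O(n^{1-c})$ we may assume $n\ge L_{16}$.

\begin{lemma}\label{lem:key}
For each $j$ and $\lambda$ there is a number $f$ such that, in any interval of $n$ integers, both $\{\kappa_j<\lambda\}$ and $\{\kappa_j\le\lambda\}$ have $fn+O(n^{1-c})$ elements. The implied constant does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Split the interval into residue classes modulo $Q_r$, where $r=r(j,n)$, and apply Lemma~\ref{lem:avg} and \eqref{eq:err}. The number $f$ is the probability that $T_j(U)+V<\lambda$, where $U$ is uniform modulo $\Pi_j$ and $V$ is independent and uniform on $[0,1)$.
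\end{proof}

\medskip
Until the proof of Proposition~\ref{prop:interp} is complete, fix a triple with $\gamma=\kappa_j$, and write $M=M_j$. For $t\in[0,1]$, give the site $(k,u)$ the value
\[
\beta_t(k,u)=(1-t)\,a(u)+t\,b(k).
\]
We want to order each track by $\beta_t$, with $t$ increasing as more gates close. Two sites of a track may then change places only at a moment when a gate between them closes. The next lemma arranges this.

A \emph{clock} is a nondecreasing function $\tau:[0,M+1)\to[0,1]$ that equals $0$ on $[0,1)$ and $1$ on $[M,M+1)$. The \emph{time} of gate $k$ is $\tau(\gamma(k))$. For a track, let $t^-$ be the largest time of a closed gate, or $0$ if there is none. Let $t^+$ be the smallest time of an open gate, or $1$ if there is none. Since the closed gates form a lower set, $t^-\le t^+$. We call $[t^-,t^+]$ the \emph{window} of the track. It is contained in the window of every subtrack, and no gate of the track has its time in $(t^-,t^+)$.

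By (W1), $b(k)\ne b(k-1)$ forces $k$ to be a multiple of $\Pi_j$. Therefore:
\begin{equation}\label{eq:zero}
\text{a track on which $b$ is not constant has a gate with $T_j=0$, and so of time $0$.}
\end{equation}

\begin{lemma}\label{lem:clock}
If $G$ is large enough, there is a clock such that, for every track, the function
\[
t\longmapsto\beta_t(k_1,u_{k_1})-\beta_t(k_0,u_{k_0})
\]
does not take both a positive and a negative value on the window.
\end{lemma}

\begin{proof}
\emph{Counting the crossing times.} Let $\mathcal C(m)\subset(0,1)$ be the set of numbers $\Delta_a/(\Delta_a-\Delta_b)$, where $\Delta_a$ and $\Delta_b$ are increments of $a$ and of $b$ over distances at most $m$, and $\Delta_a\Delta_b<0$.

An increment of a key $\kappa_l$ is congruent modulo $1$ to $\varphi$ times the increment of $S_l$, and its absolute value is less than $M_l+1$. So if $S_l$ changes by at most $s$ over distances up to $m$, then $\kappa_l$ has at most $2(M_l+1)(2s+1)$ different increments over these distances.

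Put $i_0=13+j$. The keys of $a$ and $b$ contain only waves of index at least $i_0$. By (W1), over a distance at most $L_{i+1}/2$, the waves of index greater than $i$ change $S_l$ by at most one in total. For $m=L_{i_0}/2$ we may thus take $s=1$, which gives
\[
\#\mathcal C(L_{i_0}/2)\le36(M_{j''}+1)\le (M-2)/2 .
\]
For $i\ge i_0$, put $Y_i=L_{i-h_j-5}$. Since $h_{j'},h_{j''}\ge h_j+5$, we may take $s=2Y_i$ for $m=L_{i+1}/2$. Hence $\#\mathcal C(L_{i+1}/2)=O(Y_i^2)$.

\emph{The clock.} Define a measure $\nu$ on $[0,1]$ as follows. Put mass $1$ at $0$, and mass $2$ at each point of $\mathcal C(L_{i_0}/2)$. For every $i\ge i_0$, add mass $Y_i^{-3}$ at each point of $\mathcal C(L_{i+1}/2)$. If $G$ is large, these last masses sum to at most $1$, so the total so far is at most $M$. Finally add mass at $1$ to bring the total to $M+1$. Then
\[
\tau(x)=\min\{t:\nu([0,t])>x\}
\]
is a clock. For each $t$, it equals $t$ on an interval of length $\nu(\{t\})$.

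\emph{No crossing.} Suppose that a track with $m=k_1-k_0$ gates violates the claim. Let $\Delta_a$ and $\Delta_b$ be the increments of $a$ and $b$ between its end sites. Then $\Delta_a\Delta_b<0$, and the zero $t^*=\Delta_a/(\Delta_a-\Delta_b)$ lies in $(t^-,t^+)\cap\mathcal C(m)$. We shall find a gate of time $t^*$, which is a contradiction.

Assume first that $m\le L_{i_0}/2$. Then $\tau=t^*$ on an interval of length $2$, and hence on $[l,l+1)$ for some integer $l$. Since $\Delta_b\ne0$, \eqref{eq:zero} gives a gate with $T_j=0$. Since $\Delta_a\neq0$, some gate is open. Its time exceeds $t^*$, so it has $T_j>l$. As $T_j$ changes by at most one at each step, some gate has $T_j=l$. Its time is $t^*$.

Assume now that $L_i/2<m\le L_{i+1}/2$ with $i\ge i_0$. Then $\tau=t^*$ on a set $l+I$, where $l\in\{0,\dots,M\}$ and $I\subseteq[0,1)$ is an interval of length at least $Y_i^{-3}/2$. Choose $r\equiv j\pmod4$ with $i-4\le r\le i-1$. Then $r\ge12$ and $L_r\ge R_r\ge Y_i^8$. The gates contain a progression of difference $Q_r$, with $n\ge L_r^7$ terms, on which $T_j=l$. By Lemma~\ref{lem:avg}, at least
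\[
n\big(Y_i^{-3}/2-O(Y_i^{-4})\big)
\]
of its terms have $\theta_j\in I$. This is positive for large $G$, and each such gate has time $t^*$.
\end{proof}

From now on $G$ and the clock are fixed. The next lemma shows that the values $\beta_t$ have the same distribution in all long blocks of a track.

\begin{lemma}\label{lem:track}
Fix a track and a real $\lambda$, and let $t=t^-$. There is a number $f$ such that, among any $n$ consecutive sites, both $\{\beta_t<\lambda\}$ and $\{\beta_t\le\lambda\}$ have $fn+O(n^{1-c})$ elements. The implied constant depends neither on the track nor on $\lambda$.
\end{lemma}

\begin{proof}
If $t=1$, this is Lemma~\ref{lem:key}. Let $t<1$. Then every gate with $T_j=M$ is open. Moreover, since equal keys are sorted from left to right, there is one \emph{break point} on each side of which the state of gate $k$ is a function of $\gamma(k)$.

Write $a(u)=\pm(T(u)+\theta(u))$, where $T$ and $\theta$ are $T_{j''}$ and $\theta_{j''}$ evaluated at $\pm u+u_0$. Let $J$ be the interval of $n$ indices under consideration. We must estimate
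\[
\sum_{k\in J}g\big(T(u_k),\theta(u_k),b(k)\big),
\]
where $g(x,y,z)$ is the indicator of $\pm(1-t)(x+y)+tz<\lambda$, or of the corresponding weak inequality. We average over the three arguments in turn.

\emph{Strands.} Let $r\ge12$ with $r\not\equiv j\pmod4$, and put $Q=Q_r$. Cut $J$ at the break point and at the multiples of $L_{r+1}/2$. By (W2), $\gamma$ is $Q$-periodic on each piece, and so is the set of closed gates. Thus $u_{k+Q}-u_k$ is a constant $U$ on the piece. We have $1\le U\le Q$, because each period contains an open gate. Split each piece into residue classes modulo $Q^2$, which we call strands. There are $O(Q^2(1+n/L_{r+1}))$ strands. Along each of them, $u_k$ is a progression of difference $UQ$, and $T(u_k)$ is constant.

\emph{The second argument.} Take $r=r(j'',n)$. Since $j'\ne j''$, (W2) shows that $b(k)$ is constant along each strand. The function $g(x,\cdot,z)$ is the indicator of an interval. We apply Lemma~\ref{lem:avg} to the progression $\pm u_k+u_0$ on each strand. By \eqref{eq:err}, we may replace $g$ by
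\[
g_1(x,z)=\int_0^1g(x,y,z)\,dy
\]
at a total cost $O(n^{1-c})$. Since $t<1$, the function $g_1$ is the same for the strict and the weak inequality.

\emph{The third argument.} Take the strands for $r=r(j',n)$, and recall that $b=\theta_{j'}$. The function $g_1(x,\cdot)$ is monotone with values in $[0,1]$, so it is an average of indicators of intervals. We apply Lemma~\ref{lem:avg} to the progression $k$, of difference $Q^2$, on each strand. This replaces $g_1$ by $g_2(x)=\int_0^1g_1(x,z)\,dz$, again at a cost $O(n^{1-c})$.

\emph{The first argument.} It remains to estimate $\sum_{k\in J}g_2(T(u_k))$. If $j''\ge2$, then $T=0$ and there is nothing to prove. Otherwise $j''=1$ and $j=0$. Consider a block $[s\Pi_0\Pi_1,(s+1)\Pi_0\Pi_1)$ that lies in $J$ and avoids the break point. Such blocks cover all but $O(1)$ elements of $J$.

On the block, $\theta_0$ is constant by (W1), so the state of a gate depends only on $T_0$. Each value of $T_0$ below $M_0$ occurs $2\Pi_1$ times per period, and the gate with value $M_0$ is open. Hence, within the block,
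\[
u_{k+\Pi_0}-u_k\equiv1\pmod{\Pi_1}.
\]
It follows that $u_k$ takes each residue modulo $\Pi_1$ exactly $\Pi_0$ times there. The lemma holds with $f$ equal to the mean of $g_2\circ T$ over a period.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
We order the tracks by induction on their length, maintaining (I1)--(I3) and the following property:
\begin{equation}\label{eq:refine}
\text{the order of a track refines $\beta_t$ for every $t$ in its window.}
\end{equation}
A track with one site needs no choice.

If all gates are closed, we use the order prescribed by (I3). Then $u_k$ is constant, so \eqref{eq:refine} holds. If all gates are open, we use the order prescribed by (I2). In this case either $b$ is constant on the track, or the window is $\{0\}$ by \eqref{eq:zero}. Either way \eqref{eq:refine} holds. In both cases the subtracks are of the same kind, so (I1) holds as well.

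Consider any other track. Its subtracks without the first site and without the last site have already been ordered, and by (I1) the two orders agree on the inner sites. Their windows contain the window of the track, so \eqref{eq:refine} holds for every pair of sites that is already compared. Only the two end sites remain to be compared.

If some inner site lies between them in these orders, we compare them by transitivity, which preserves \eqref{eq:refine}. Otherwise they fall into the same gap between inner sites, and either comparison gives a total order. By Lemma~\ref{lem:clock}, one of the two comparisons satisfies \eqref{eq:refine}, and we choose it. This completes the induction.

By \eqref{eq:refine}, a lower set of a track lies between $\{\beta_{t^-}<\lambda\}$ and $\{\beta_{t^-}\le\lambda\}$ for some $\lambda$. Lemma~\ref{lem:track} now shows that the interpolation is balanced.
\end{proof}

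\begin{proof}[Proof of Proposition~\ref{prop:cds}]
In the first three steps, $\sigma$ is an octant in Table~\ref{tab}. The conclusions pass to $-\sigma$ by reversal.

\emph{Step 1: subpaths and extensions.} Lower sets restrict to lower sets. Together with (I1), this shows that a subpath of an admissible path is admissible, of the same type.

An admissible path can also be extended by one step at either end, because lower sets extend. In type $v=v_\pm$, a new fixed step gets direction $v$. For a new free step, we first use $\prec_{v,w}$ to decide whether it has direction $w$. If it does not, its level in the owner of $(v,w')$ is the same for the directions $v$ and $w'$, and we decide between them using $\prec_{v,w'}$.

In type $v_0$, a new even step is decided by the even order, and leaves the track unchanged. A new odd step adds one site, which does not depend on the direction of that step. We decide it by the order of the longer track, which extends the old order by (I1).

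\emph{Step 2: existence and uniqueness in one octant.} Let $q-p=n_-v_-+n_0v_0+n_+v_+$ with nonnegative coefficients. All paths from $p$ to $q$ with directions in $\sigma$ have the same numbers $N_e$ and $N_o$ of even and odd steps. The three types require, respectively,
\[
\text{type }v_-:\ n_-\ge N_e,\qquad
\text{type }v_+:\ n_+\ge N_o,\qquad
\text{type }v_0:\ n_-\le N_e\text{ and }n_+\le N_o .
\]
At least one of these conditions holds. When a condition holds, there is exactly one path of that type. Indeed, the sizes of the two lower sets in Definition~\ref{def:adm} are prescribed, and by Remark~\ref{rem:levels} the first lower set determines the ordered set in which the second is taken.

We check that the paths agree when two conditions hold.
\begin{itemize}
\item For $v_-$ and $v_0$, we have $n_-=N_e$. In both paths all even steps have direction $v_-$, and each odd step has direction $v_0$ or $v_+$. In both, the steps of direction $v_+$ form a lower set for the odd order. For type $v_0$ this is (I3). For type $v_-$ it follows from the definition of $\prec_{v_-,w}$, which is the odd order if $w=v_+$ and its reverse if $w=v_0$.
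\item For $v_+$ and $v_0$, we have $n_+=N_o$. In both paths all odd steps have direction $v_+$, and each even step has direction $v_0$ or $v_-$. In both, the steps of direction $v_-$ form a lower set for the even order, by the same reasoning for $\prec_{v_+,w}$.
\item For $v_-$ and $v_+$, both paths take $v_-$ at every even step and $v_+$ at every odd step.
\end{itemize}
So exactly one path from $p$ to $q$ is admissible in $\sigma$.

\emph{Step 3: the faces.} A path that obeys a flag of $\sigma$ beginning with $v$ is admissible of type $v$. For $v=v_\pm$, take one of the two lower sets in Definition~\ref{def:adm} to be empty. For the flag $(v_0,v_-)$, the order $\prec_{v_0,v_-}$ is the even order, and the second lower set is empty. For the flag $(v_0,v_+)$, all gates are open, so by (I2) the odd steps are ordered by $\prec_a$, which is $\prec_{v_0,v_+}$.

Now let $q-p=n_vv+n_ww$, where $v,w$ are perpendicular, $n_v,n_w\ge0$ and $\rho(v)<\rho(w)$. If $n_v\ge N_e$, some path from $p$ to $q$ obeys $(v,w)$. Otherwise $n_w\ge N_o$, and some path obeys $(w,v)$. This path is admissible in both octants that contain $v$ and $w$. By Step~2 it is the only admissible path in each of them.

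\emph{Step 4: the axioms.} If $q-p$ has no zero coordinate, it lies in a single octant. If it has one zero coordinate, Step~3 applies. If it has at least two, only one monotone path joins $p$ to $q$. So $R(p,q)$ is well defined. It is a monotone grid path, which gives (S1) and (S5). The family of admissible paths is closed under reversal, which gives (S2). Step~1 and uniqueness give (S3) and (S4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the CDS of Proposition~\ref{prop:cds}, with the balanced interpolations of Proposition~\ref{prop:interp}. By symmetry we may assume that $R(p,q)$ is admissible in an octant of Table~\ref{tab}. We claim that there is a vector $e$, depending on the segment, such that every block of $m$ steps has displacement $me+O(m^{1-c})$. Such a block has $m/2+O(1)$ steps of each parity.

Suppose that the segment has type $v=v_\pm$. Each order $\prec_{v,w}$ refines a key, up to a sign and up to a reflection or shift of the index. By Lemma~\ref{lem:key}, there is therefore a number $f_1$ such that every block has $f_1m/2+O(m^{1-c})$ steps of direction $w$. By Remark~\ref{rem:levels}, the remaining free steps of the block have consecutive indices in the owner of $(v,w')$. A second use of Lemma~\ref{lem:key} gives a number $f_2$ such that every block has $f_2(1-f_1)m/2+O(m^{1-c})$ steps of direction $w'$.

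Suppose that the segment has type $v_0$. Lemma~\ref{lem:key} counts the steps of direction $v_-$ in the same way. The steps of direction $v_+$ are counted by the balance of the interpolation. This proves the claim.

Applying the claim to the whole segment gives $(q-p)/N=e+O(N^{-c})$. Since $mN^{-c}\le m^{1-c}$, the theorem follows.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:haus} and~\ref{cor:length}]
The point of $R(p,q)$ reached after $m$ steps is within $KN^{1-c}$ of $p+(m/N)(q-p)$. The latter points divide the Euclidean segment into pieces of length at most one. This proves Corollary~\ref{cor:haus}.

Since $R(p,q)$ is monotone, the vector of step counts of a block has the same norm as its displacement. The lower bound in Corollary~\ref{cor:length} is then the triangle inequality. For the upper bound, apply Theorem~\ref{thm:main} to each of the at most $2N/m$ blocks.
\end{proof}

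\section*{Discussion}

The axioms of consistency do not force linear error in $\Z^3$. The linear lower bound of \cite{CK} concerns the total order construction, and the system above avoids it in two ways. Each flag uses the order of only one of its two octants. The other octant either accepts that order after it has placed the steps in its third direction, or interpolates between that order and its own.

The true growth of the error remains open. We made no attempt to optimize $c=2^{-49}$ or the constants, and the construction is not meant for practical use. Our method cannot give a logarithmic bound as it stands, because Lemma~\ref{lem:clock} relies on keys that take few values in long intervals.

We have not settled dimensions $d\ge4$. Proposition~\ref{prop:cds} uses the fact that only two flags of an octant begin with a given direction, so that one can be owned and the other accepted. Proposition~\ref{prop:interp} does not refer to the dimension, and may be useful there.

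\begin{thebibliography}{99}
\bibitem{BI} D. Burago and S. Ivanov. Uniform approximation of metrics by graphs. arXiv:1210.2435.
\bibitem{CK} M.-K. Chiu and M. Korman. High dimensional consistent digital segments. \emph{SIAM J. Discrete Math.} 32 (2018).
\bibitem{CKST} M.-K. Chiu, M. Korman, M. Suderland and T. Tokuyama. Distance bounds for high dimensional consistent digital rays and 2-D partially-consistent digital rays. \emph{Discrete Comput. Geom.} 68 (2022).
\bibitem{CG} I. Chowdhury and M. Gibson. A characterization of consistent digital line segments in $\Z^2$. \emph{Proc. European Symposium on Algorithms} (2015).
\bibitem{CPS} T. Christ, D. P\'alv\"olgyi and M. Stojakovi\'c. Consistent digital line segments. \emph{Discrete Comput. Geom.} 47 (2012).
\bibitem{CKNT} J. Chun, M. Korman, M. N\"ollenburg and T. Tokuyama. Consistent digital rays. \emph{Discrete Comput. Geom.} 42 (2009).
\bibitem{CDO} R. Cotsakis, E. Di Bernardino and T. Opitz. On the perimeter estimation of pixelated excursion sets of 2D anisotropic random fields. arXiv:2307.15529.
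\bibitem{KN} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
\bibitem{Luby} M. G. Luby. Grid geometries which preserve properties of Euclidean geometry: a study of graphics line drawing algorithms. In \emph{Theoretical Foundations of Computer Graphics and CAD}. Springer, 1988.
\bibitem{PPS} J. Pach, R. Pollack and J. Spencer. Graph distance and Euclidean distance on the grid. In \emph{Topics in Combinatorics and Graph Theory}. Physica-Verlag, 1990.
\bibitem{PT} J. Pach and G. Tardos. Cutting a convex body into fat parts and approximating Euclidean distance by graph distances. arXiv:2609.20702.
\end{thebibliography}

\end{document}
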